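\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\title{Zariski dense orbits for maps of large topological degree in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Zariski dense orbits of rational self-maps over algebraically closed fields of characteristic $p$. We prove that such orbits exist, in every dimension, for maps whose topological degree is large compared with their inseparability. The ground field can be any one of transcendence degree at least two, and transcendence degree one is enough if the map is defined over a finite field. In particular, in these cases the analogue of Zhang's dense orbit conjecture holds for all separable polarized endomorphisms.
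\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a variety of dimension $N\geq 1$ over an algebraically closed field $K$, and let $f\colon X\dashrightarrow X$ be a dominant rational map. One says that $f$ is \emph{polarized} if $X$ is projective, $f$ is a morphism and $f^*L\cong L^{\otimes q}$ for an ample line bundle $L$ and an integer $q\geq 2$. In characteristic zero, Zhang \cite{Zhang} conjectured that a polarized endomorphism always has a $K$-point with Zariski dense orbit. Medvedev--Scanlon \cite{MS} and Amerik--Bogomolov--Rovinsky \cite{ABR} extended the conjecture to all maps without non-constant invariant functions. The difficulty lies in countable fields, where a countable union of proper subvarieties may contain every point.

Here we take $K$ of characteristic $p>0$. We write $\FF\subset K$ for the algebraic closure of $\FF_p$ and $\tau$ for the transcendence degree of $K$ over $\FF$. Now there is a second obstruction. Every point of $\Pp^N(K)$ lies on a subvariety of dimension at most $\tau$ defined over $\FF_p$, so the Frobenius endomorphism of $\Pp^N$, which is polarized, has no dense orbit when $\tau<N$. Ghioca and Saleh expect that nothing else can go wrong:

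\begin{conj}[\cite{GS1,GS2}]\label{conj GS}
If $\tau\geq 1$, then at least one of the following holds:
\begin{enumerate}
\item[(A)] some point of $X(K)$ has a well-defined and Zariski dense orbit;
\item[(B)] $f$ preserves a non-constant rational function;
\item[(C)] a dominant rational map semiconjugates an iterate of $f$ to a power of the Frobenius of a variety of dimension greater than $\tau$ over a finite field.
\end{enumerate}
\end{conj}

To state our result we need to measure how far the iterates of $f$ are from being separable. Let $Q(f)$ be the smallest power $Q$ of $p$ such that $a^Q$ is separable over $f^*K(X)$ for every $a\in K(X)$, and put
$$\iota(f)=\lim_{n\to\infty}Q(f^n)^{1/n}.$$
This number is at most the inseparable degree of $f$, so $\iota(f)=1$ when $f$ is separable. We denote by $\lambda_0(f),\dots,\lambda_N(f)$ the dynamical degrees of $f$. The last one is the topological degree $[K(X):f^*K(X)]$.

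\begin{thm}\label{main thm}
Suppose that $\lambda_N(f)>\iota(f)\,\lambda_{N-1}(f)$, and that either
\begin{enumerate}
\item $\tau\geq 1$, and $X$ and $f$ are defined over $\FF$; or
\item $\tau\geq 2$.
\end{enumerate}
Then every dense open subset $U\subset X$ has a $K$-point whose orbit is well defined, contained in $U$ and Zariski dense in $X$. In particular, Conjecture \ref{conj GS} holds for $f$.
\end{thm}

The bounds on $\tau$ do not depend on $N$, and in (2) the field $K$ is allowed to be algebraic over a field of definition of $f$. For separable maps, the inequality is the usual condition of having large topological degree. For polarized endomorphisms we obtain:

\begin{cor}\label{cor polarized}
Let $f$ be polarized, with $f^*L\cong L^{\otimes q}$, and assume (1) or (2). If $\iota(f)<q$, then $f$ has a Zariski dense orbit in $X(K)$. This applies to every separable $f$, and hence to every $f$ with $p\nmid q$.
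\end{cor}

The strict inequality cannot be relaxed, because the $q$-power Frobenius has $\iota=q$. On the other hand, many inseparable maps satisfy it. For example, if $(G_0:\dots:G_N)$ is a separable endomorphism of $\Pp^N$ given by forms of degree $e\geq2$, then $(G_0^p:\dots:G_N^p)$ has $\iota\leq p$ and $q=pe$. There are also consequences for rational points and for curves:

\begin{cor}\label{cor density}
Let $X$ be a geometrically integral projective variety over a finitely generated field $k$ of characteristic $p$, and let $f$ be a separable polarized endomorphism of $X$.
\begin{enumerate}
\item If $k$ has transcendence degree at least two, then $X(k')$ is Zariski dense for some finite extension $k'/k$.
\item If $k$ is finite, then there is an irreducible curve $C\subset X_{\overline{k}}$ such that $\bigcup_{n\geq 0}f^n(C)$ is Zariski dense.
\end{enumerate}
\end{cor}

The $p$-adic interpolation of orbits, a basic tool in characteristic zero, is not available here (see \cite{XieP}), and we work with backward orbits instead. In case (1), the point $x$ is the generic point of a curve which lies over a smooth complete intersection $\Gamma\subset\Pp^N$ of large degree and passes through a periodic point. The periodic point forces the closure of the forward orbit of $x$ to contain a backward orbit. An equation satisfied by a far preimage of $x$ can then be transported to $x$, where it gives a form of small height on the normal space of $\Gamma$. No such form exists, since the conormal bundle of $\Gamma$ is very negative. Case (2) follows from case (1) by specialization.

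We now compare with earlier work. Conjecture \ref{conj GS} is known for uncountable $K$ by Bell, Ghioca and Reichstein \cite{BGR}, who extended a theorem of Amerik and Campana \cite{AC}. Xie \cite[Prop.~1.7]{XieP} showed that it is enough for $K$ to have transcendence degree at least $N$ over an algebraically closed field of definition; this is the result closest to ours. In the same paper he treats, for all $\tau\geq1$, automorphisms of projective surfaces, and endomorphisms of smooth projective varieties with $\lambda_1>\lambda_i$ for all $i\geq 2$. Neither class contains a polarized map of dimension at least two. Ghioca and Saleh proved their conjecture for regular self-maps of tori and of split semiabelian varieties defined over $\FF$, and for endomorphisms of $\mathbb{G}_a^N$ defined over $\FF$ \cite{GS1,GS2,GS3}.

Some of our ingredients have appeared before. Hrushovski's theorem was used to produce periodic points by Fakhruddin \cite{Fak} and Amerik \cite{Am}. Height inequalities for rational maps are derived from Siu's criterion in \cite{XieR}. The comparison between the normal bundle of a curve and the ramification of a covering is in the spirit of Nori's weak Lefschetz theorem \cite{Nori}.

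We do not prove all of Conjecture \ref{conj GS} for polarized maps. Two cases are left: maps with $\iota(f)\geq q$, and maps over $\overline{\FF_p(t)}$ which do not descend to $\FF$. We come back to them in Section \ref{sec final}.

\section{Self-maps, heights and periodic points}
In this section we put $f$ in a convenient form and we prove a lemma on orbit closures. Varieties are integral, and ground fields are algebraically closed of characteristic $p$.

\subsection{Degrees and inseparability}
Theorem \ref{main thm} is a birational statement, so we may take $X\subset\Pp^M$ projective, with hyperplane class $H$. Let $Y_f\subset X\times X$ be the closure of the graph of $f$, with projections $\pi_1,\pi_2$, and put
$$\deg_i(f)=(\pi_2^*H)^i\cdot(\pi_1^*H)^{N-i}.$$
The limits $\lambda_i(f)=\lim_n\deg_i(f^n)^{1/n}$ exist and are birational invariants \cite{Dang,Truong}. Separability is transitive and is preserved when both fields are raised to the $p$-th power. Hence $Q(f^{m+n})\leq Q(f^m)Q(f^n)$, and the limit $\iota(f)$ exists and is at most $Q(f)$.

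\begin{defi}\label{def expanding}
Let $Q\geq 1$ be a power of $p$. We say that $f$ is \emph{$Q$-expanding} if
\begin{enumerate}
\item the $Q$-th power of every rational function on $X$ is separable over $f^*K(X)$;
\item a positive multiple of $\pi_2^*H-2Q\,\pi_1^*H$ has a non-zero section on $Y_f$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lemma iterate}
If $\lambda_N(f)>\iota(f)\lambda_{N-1}(f)$, then $f^m$ is $Q(f^m)$-expanding for all large $m$.
\end{lemma}

\begin{proof}
Siu's criterion says that if $A$ and $B$ are nef divisors on a projective variety of dimension $N$ and $A^N>N\,A^{N-1}\cdot B$, then $A-B$ is big \cite[Thm.~2.2.15]{Laz}; its proof works in any characteristic. Taking $m$-th roots, we see that
$$\deg_N(f^m)>2N\,Q(f^m)\deg_{N-1}(f^m)$$
for large $m$. So the criterion applies on $Y_{f^m}$ to $A=\pi_2^*H$ and $B=2Q(f^m)\,\pi_1^*H$.
\end{proof}

\subsection{Heights}
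Let $\Omega$ be an algebraic closure of $\FF(t)$, and let $E\subset\Omega$ be a finite extension of $\FF(t)$. For a closed point $v$ of the smooth projective curve with function field $E$, put $|a|_v=\exp(-\ord_v(a)/[E:\FF(t)])$. These absolute values are trivial on $\FF$ and satisfy the product formula. For a non-zero vector $a=(a_i)$ with entries in $E$, let
$$\|a\|_v=\max_i|a_i|_v,\qquad h(a)=\sum_v\log\|a\|_v.$$
The height $h(a)$ is non-negative, it does not depend on $E$, and it is invariant under scaling. The norm and the height of a polynomial are those of its vector of coefficients. By Gauss's lemma, a root $a$ of a non-zero polynomial $P$ in one variable satisfies $h(1,a)\leq h(P)$.

A point $y\in\Pp^M(E)$ is the same as a map from the curve to $\Pp^M_\FF$, and $h(y)$ is the degree of $y^*\cO(1)$ divided by $[E:\FF(t)]$. In particular $h(y)>0$ if $y$ is \emph{non-constant}, that is, if $y\notin\Pp^M(\FF)$.

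\subsection{Adapted open sets}\label{sec adapted}
Assume now that $X\subset\Pp^M$ and $f$ are defined over $\FF$, and that $f$ is $Q$-expanding. After a general linear change of the coordinates $T_0,\dots,T_M$, the projection $(T_0:\dots:T_N)$ is a finite and generically \'etale morphism $X\to\Pp^N$. We write $z=(z_1,\dots,z_N)$ with $z_j=T_j/T_0$, and we identify $\A^N$ with $\{T_0\neq0\}\subset\Pp^N$. The projection pulls $\cO(1)$ back to $H$, so $h(1,z(y))=h(y)$ whenever $T_0(y)\neq0$.

The function $z_j^Q$ is separable over $f^*\FF(X)$, which in turn is separable over $\FF(z\circ f)$. We can therefore choose polynomials $P_j\in\FF[Z_1,\dots,Z_N,W]$ such that, in $\FF(X)$,
\begin{equation}\label{eq P}
P_j(z\circ f,z_j^Q)=0,\qquad \Delta_j:=\frac{\partial P_j}{\partial W}(z\circ f,z_j^Q)\neq0\qquad(1\leq j\leq N).
\end{equation}
We fix them, and we let $d$ be the largest of their total degrees.

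\begin{defi}\label{def adapted}
A dense open subset $U\subset X$ is \emph{adapted} if
\begin{enumerate}
\item $f$ is defined on $U$, and $f|_U$ is a finite, radicial and surjective morphism followed by an \'etale morphism;
\item $h(f(y))\geq 2Q\,h(y)$ for all $y\in U(\Omega)$;
\item $T_0$ has no zero on $U\cup f(U)$, and the $\Delta_j$ have no zero on $U$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lemma adapted}
Every dense open subset of $X$ contains an adapted one.
\end{lemma}

\begin{proof}
The three conditions pass to smaller open sets, so we can treat them one at a time. For (1), choose a smooth variety $X'$, \'etale over $X$, whose function field is the separable closure of $f^*\FF(X)$ in $\FF(X)$. The normalization of $X'$ in $\FF(X)$ is finite, radicial and surjective over $X'$. It is birational to $X$, so it becomes an open subset of $X$ once we shrink $X'$.

For (2), remove the points $y$ such that the section of Definition \ref{def expanding} vanishes at $(y,f(y))$. For the remaining $y\in X(\Omega)$, the pullback of $\pi_2^*H-2Q\,\pi_1^*H$ by $(y,f(y))$ has non-negative degree. Condition (3) holds on a dense open set because $f$ is dominant and $\Delta_j\neq 0$.
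\end{proof}

\subsection{Periodic points and orbit closures}
We use the following theorem of Hrushovski \cite{Hr}, of which Varshavsky \cite{Var} gave a geometric proof. Let $X$ be a variety over $\FF$ which is defined over a finite field with Frobenius $\Fr$, and let $C\subset X\times X$ be an irreducible locally closed subvariety which dominates both factors. Then $C$ meets the graph of $\Fr^n$ for all large $n$.

\begin{lemma}[cf.\ \cite{Fak,Am}]\label{lemma periodic}
Let $f$ be a dominant rational self-map of a variety $X$ over $\FF$, defined on a dense open subset $U$. Then $U(\FF)$ contains a periodic cycle of $f$.
\end{lemma}

\begin{proof}
Choose a finite field of definition for $X$, $U$ and $f$, and apply the theorem to the graph of $f|_U$. We find $y\in U(\FF)$ with $f(y)=\Fr^n(y)$. Since $\Fr$ preserves $U$ and commutes with $f$, we have $f^k(y)=\Fr^{nk}(y)\in U$ for all $k$, and this sequence is periodic.
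\end{proof}

The next proposition will allow us to go from forward orbits to backward ones.

\begin{prop}\label{prop closure}
Let $Y$ be a variety over $\FF$ and let $Y^\circ\subset Y$ be a dense open subset. Let $F\colon Y^\circ\to Y$ be a finite, radicial and surjective morphism followed by an \'etale morphism, and let $O\subset Y^\circ(\FF)$ be a periodic cycle. Let $(C_n)_{n\in\Z}$ be irreducible closed subvarieties of $Y$ which meet $O$, such that $C_{n+1}$ is the closure of $F(C_n\cap Y^\circ)$. Then the closure of $\bigcup_{n\geq0}C_n$ contains $C_n$ for every $n\in\Z$.
\end{prop}

\begin{proof}
The closures of the sets $\bigcup_{n\geq j}C_n$ form a decreasing sequence, so they are equal to the same closed set $V$ for all large $j$. It is enough to show that $V$ contains every $C_n$.

Each irreducible component of $V$ contains some $C_n$, and therefore meets $Y^\circ$. Moreover, $F$ maps $V\cap Y^\circ$ onto a dense subset of $V$. It follows that $F$ permutes the generic points of the components of $V$.

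For $o\in O$, let $S_o$ be the spectrum of the henselization of $\cO_{Y,o}$, and let $V_o\subset S_o$ be the preimage of $V$. The generic points of the components of $V_o$ are the points of $S_o$ which lie over generic points of components of $V$. They form a finite set $B_o$. By our assumption on $F$, the induced map $S_o\to S_{F(o)}$ is a homeomorphism, and by the previous paragraph it sends $B_o$ into $B_{F(o)}$. Going once around the cycle, we see that all these injections are bijections. Hence $V_o$ is the whole preimage of $V_{F(o)}$ in $S_o$.

Suppose now that $C_{n+1}\subset V$. Pick $o\in O\cap C_n$ and a point $\eta\in S_o$ over the generic point of $C_n$. The image of $\eta$ in $S_{F(o)}$ lies over the generic point of $C_{n+1}$, so it belongs to $V_{F(o)}$. Thus $\eta\in V_o$, which means that $C_n\subset V$. The proposition follows by descending induction on $n$.
\end{proof}

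\section{Preimages of complete intersection curves}
We keep the notation of Section \ref{sec adapted}. By a \emph{curve of type $D$} we mean a smooth curve $\Gamma\subset\Pp^N_\FF$ which is the scheme-theoretic intersection of $N-1$ hypersurfaces $\{\tilde A_j=0\}$ of degree $D$. For $N=1$, this is $\Pp^1$. Such a curve is connected, hence irreducible. It exists for every $D$ by Bertini's theorem, and an automorphism of $\Pp^N$ moves it through any given point of $\Pp^N(\FF)$. We write $A_j=\tilde A_j(1,Z_1,\dots,Z_N)$.

Our goal is Theorem \ref{thm degree}, which says that iterated preimages of $\Gamma$ satisfy no equation of small degree. It comes from two opposite bounds for the height of one and the same form.

\subsection{Forms on the normal space}
The lower bound is an explicit version of the fact that the conormal bundle of $\Gamma$ is a sum of copies of $\cO(-D)$.

\begin{lemma}\label{lemma lower}
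Let $w\in\Omega^N$ be a point of a curve $\Gamma$ of type $D$, and let $\ell_j(T_1,\dots,T_N)$ be the linear part of $A_j(w+T)$. Let $\mu\geq1$, and let $c=(c_\beta)$ be a non-zero vector over $\Omega$, indexed by the $\beta\in\Z_{\geq0}^{N-1}$ with $|\beta|=\mu$. Then the form $S=\sum_\beta c_\beta\ell^\beta$ is non-zero, and
$$h(S)\geq\mu\,(D-2)\,h(1,w).$$
\end{lemma}

\begin{proof}
Put $u=(1,w)$, and consider the linear forms
$$\Lambda_j=\sum_{k=0}^N\frac{\partial\tilde A_j}{\partial T_k}(u)\,T_k.$$
Euler's identity gives $\Lambda_j(u)=D\,\tilde A_j(u)=0$, so that $\Lambda_j=\ell_j(T_1-w_1T_0,\dots,T_N-w_NT_0)$. The same substitution turns $S$ into $\tilde S=\sum c_\beta\Lambda^\beta$. At every place $v$ we thus have
$$\|\tilde S\|_v\leq\|S\|_v\,\|u\|_v^\mu.$$

Write $u=au'$ with $\|u'\|_v=1$. Then $\Lambda_j=a^{D-1}\Lambda_j'$, where the forms $\Lambda_j'$ have $v$-integral coefficients. Their reductions are the differentials of the $\tilde A_j$ at the reduction of $u'$, which is a point of $\Gamma(\FF)$. These differentials are linearly independent, because $\Gamma$ is smooth. So the monomials $(\Lambda')^\beta$ also have linearly independent reductions, and
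$$\|\tilde S\|_v=\|c\|_v\,\|u\|_v^{(D-1)\mu}.$$
Therefore $\|S\|_v\geq\|c\|_v\|u\|_v^{(D-2)\mu}>0$. We take logarithms, sum over $v$ and use $h(c)\geq0$.
\end{proof}

\subsection{Expansions of algebraic functions}
The upper bound rests on the classical estimate behind Eisenstein's theorem. Fix a place $v$ and a real number $r\geq1$. We say that a tuple of power series in $T=(T_1,\dots,T_N)$ is \emph{$r$-bounded} if its constant terms vanish and its coefficients of degree $k$ have absolute value at most $r^k$, for all $k\geq 1$.

\begin{lemma}\label{lemma Eisenstein}
\leavevmode
\begin{enumerate}
\item If the $N$-tuples $\Phi$ and $\Psi$ are $r$-bounded and $s$-bounded respectively, then $\Phi\circ\Psi$ is $rs$-bounded.
\item Let $P\in\FF[Z_1,\dots,Z_N,W]$ have degree at most $d$, and let $(a,b)\in E^N\times E$ satisfy $P(a,b)=0$ and $\Delta:=\frac{\partial P}{\partial W}(a,b)\neq0$. Put $\rho=\|(1,a,b)\|_v^d/|\Delta|_v$. Then $\rho\geq1$, and the unique series $\varphi\in E[[T]]$ with $\varphi(0)=0$ and $P(a+T,b+\varphi)=0$ is $\rho^2$-bounded.
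\end{enumerate}
\end{lemma}

\begin{proof}
A coefficient of degree $k$ of $\Phi\circ\Psi$ is a sum of products. Each product consists of one coefficient of $\Phi$ of degree at most $k$, and of coefficients of $\Psi$ whose degrees add up to $k$. This gives (1).

For (2), all the coefficients of $P(a+T,b+W)$, among them $\Delta$, have absolute value at most $\|(1,a,b)\|_v^d$. So $\rho\geq 1$, and the equation for $\varphi$ can be written as
$$\varphi=\sum_{2|\alpha|+m\geq2}e_{\alpha m}T^\alpha\varphi^m,\qquad|e_{\alpha m}|_v\leq\rho.$$
We check by induction that the coefficients of $\varphi$ of degree $k$ are bounded by $\rho^{2k-1}$. On the right hand side, the part of degree $k$ involves only coefficients of $\varphi$ of degree less than $k$. The contribution of the pair $(\alpha,m)$ is then at most $\rho\cdot\rho^{2(k-|\alpha|)-m}\leq\rho^{2k-1}$.
\end{proof}

\subsection{Equations of the preimages}

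\begin{thm}\label{thm degree}
Let $U\subset X$ be adapted, and let $y_0,y_1,\ldots\in U(\Omega)$ satisfy $f(y_i)=y_{i-1}$ for all $i\geq1$. Assume that $z(y_0)$ is a non-constant point of a curve $\Gamma$ of type $D=6Nd+3$. If $n\geq1$ and $G\in\FF[Z_1,\dots,Z_N]$ is a non-zero polynomial with $G(z(y_n))=0$, then $\deg G\geq2^n$.
\end{thm}

\begin{proof}
We work over a finite extension $E$ of $\FF(t)$ over which $y_0,\dots,y_n$ are defined. For a polynomial $P$ over $\FF$, let $P^{(i)}$ be the polynomial obtained by raising its coefficients to the power $Q^i$. Put
$$w_i=(w_{i1},\dots,w_{iN})=\big(z_1(y_i)^{Q^i},\dots,z_N(y_i)^{Q^i}\big),\qquad h_i=h(1,w_i).$$
Then $h_0>0$, and condition (2) of Definition \ref{def adapted} gives
\begin{equation}\label{eq decay}
h_i=Q^i\,h(y_i)\leq2^{-i}h_0.
\end{equation}
Evaluating \eqref{eq P} at $y_i$ and raising to the power $Q^{i-1}$, we find
\begin{equation}\label{eq chain}
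P_j^{(i-1)}(w_{i-1},w_{ij})=0,\qquad\frac{\partial P_j^{(i-1)}}{\partial W}(w_{i-1},w_{ij})\neq0
\end{equation}
for $1\leq i\leq n$ and $1\leq j\leq N$. In the same way, $G^{(n)}(w_n)=0$.

We first transport $G$ to the point $w_0$. By \eqref{eq chain}, there are unique tuples $\Phi_i=(\Phi_{i1},\dots,\Phi_{iN})$ in $E[[T]]$, without constant terms, such that $P_j^{(i-1)}(w_{i-1}+T,w_{ij}+\Phi_{ij})=0$. Put $\Psi_0=T$ and $\Psi_i=\Phi_i\circ\Psi_{i-1}$, and consider the series
$$S=G^{(n)}(w_n+\Psi_n)=\sum_{k\geq1}S_k,$$
where $S_k$ is homogeneous of degree $k$. Let $\rho_{ijv}$ be the number which Lemma \ref{lemma Eisenstein} attaches to the equation \eqref{eq chain} at the place $v$. It is equal to $1$ for almost all $v$, and the product formula gives
$$\sum_v\log\rho_{ijv}=d\,h(1,w_{i-1},w_{ij})\leq d\,(h_{i-1}+h_i).$$
By the same lemma, $\Psi_n$ is $r_v$-bounded at $v$, with $r_v=\prod_{i,j}\rho_{ijv}^2$. From \eqref{eq decay} we get a bound which is independent of $n$:
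$$\sum_v\log r_v\leq2Nd\sum_{i=1}^n(h_{i-1}+h_i)\leq6Nd\,h_0.$$
The coefficients of $G^{(n)}(w_n+T)$ are at most $\|(1,w_n)\|_v^{\deg G}$, so $\|S_k\|_v\leq\|(1,w_n)\|_v^{\deg G}\,r_v^k$. Hence, whenever $S_k\neq0$,
\begin{equation}\label{eq upper}
h(S_k)\leq h_n\deg G+6Nd\,k\,h_0.
\end{equation}

Next we identify the first non-zero term of $S$. Let $\mathcal W\subset(\A^N_\FF)^{n+1}$, with coordinates $W_0,\dots,W_n$, be the scheme defined by the equations $P_j^{(i-1)}(W_{i-1},W_{ij})=0$. Let $\xi\in\mathcal W$ be the scheme-theoretic point underlying $w=(w_0,\dots,w_n)\in\mathcal W(E)$. The Jacobian matrix of the equations with respect to $W_1,\dots,W_n$ is triangular, and it is invertible at $\xi$ by \eqref{eq chain}. So the projection $W_0\colon\mathcal W\to\A^N$ is \'etale at $\xi$. Since $w_0$ is non-constant, $\xi$ lies over the generic point of $\Gamma$. It follows that the maximal ideal $\mathfrak m$ of $\cO_{\mathcal W,\xi}$ is generated by $A_1(W_0),\dots,A_{N-1}(W_0)$.

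The function $g=G^{(n)}(W_n)$ belongs to $\mathfrak m$, and we claim that it is not zero in $\cO_{\mathcal W,\xi}$. Indeed, the formula
$$y\longmapsto\big(z(f^{n-i}(y))^{Q^i}\big)_{0\leq i\leq n}$$
defines an $\FF$-morphism to $\mathcal W$ on an open subset of $X$ containing $y_n$. It sends $y_n$ to $w$, and it pulls $g$ back to $G(z)^{Q^n}$. This function is not zero, because $z_1,\dots,z_N$ are algebraically independent over $\FF$.

By Krull's intersection theorem, there is $\mu\geq1$ with $g\in\mathfrak m^\mu\setminus\mathfrak m^{\mu+1}$. (For $N=1$ we have $\mathfrak m=0$, so no polynomial $G$ as in the statement exists.) Write
$$g=\sum_{|\beta|=\mu}c_\beta\,A(W_0)^\beta,$$
where $c_\beta\in\cO_{\mathcal W,\xi}$ and at least one $c_\beta$ is a unit. The substitution $W_i\mapsto w_i+\Psi_i$ defines a ring homomorphism $\cO_{\mathcal W,\xi}\to E[[T]]$. It sends $g$ to $S$, each $c_\beta$ to a series with constant term $c_\beta(w)$, and $A_j(W_0)$ to $A_j(w_0+T)$. With the notation of Lemma \ref{lemma lower} for the point $w_0$, we get $S_\mu=\sum c_\beta(w)\,\ell^\beta$, and the $c_\beta(w)$ are not all zero.

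That lemma shows that $S_\mu\neq0$, and together with \eqref{eq upper} it gives
$$\mu\,(D-2)\,h_0\leq h(S_\mu)\leq h_n\deg G+6Nd\,\mu\,h_0.$$
As $D-2=6Nd+1$, this implies $h_0\leq\mu h_0\leq h_n\deg G\leq2^{-n}h_0\deg G$. Since $h_0>0$, the theorem follows.
\end{proof}

\section{Proofs}
We begin with a reduction which is common to both cases of Theorem \ref{main thm}. We may assume that $X$ is projective and that $f$ is defined on $U$. For $m\geq1$, the points $y$ such that $y,f(y),\dots,f^{m-1}(y)$ lie in $U$ form a dense open subset $U_m$. If the $f^m$-orbit of a point is dense and contained in $U_m$, then its $f$-orbit is dense and contained in $U$. By Lemma \ref{lemma iterate}, we may therefore assume that $f$ is $Q$-expanding.

\begin{proof}[Proof of Theorem \ref{main thm}, case (1)]
Since $\Omega$ embeds into $K$ and density is preserved by extending the ground field, we first look for a point of $X(\Omega)$. We also assume for the moment that $U$ is defined over $\FF$. By Lemma \ref{lemma adapted} we can take $U$ adapted, and by Lemma \ref{lemma periodic} there is a periodic cycle $O\subset U(\FF)$.

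Choose $o\in O$ and a curve $\Gamma$ of type $6Nd+3$ through $z(o)$. The preimage of $\Gamma$ in $X$ is cut out by $N-1$ equations and is finite over $\Gamma$. So it has a component $C$ through $o$ which is a curve dominating $\Gamma$. Choose a non-constant function $t\in\FF(C)$ which vanishes at $o$, and an embedding $\FF(C)\subset\Omega$ over $\FF(t)$. The generic point of $C$ then defines a point $x\in U(\Omega)$.

Consider $Y=X\times\A^1$, its open subset $Y^\circ=U\times\A^1$, the map $F=f\times\mathrm{id}$ and the cycle $O'=O\times\{0\}$. Let $C_0\subset Y$ be the curve over $\FF$ with generic point $(x,t)$; it contains $(o,0)$. If an irreducible curve meets $O'$, then its generic point lies in $Y^\circ$, and the closure of its image is again a curve which meets $O'$. So the orbit of $x$ is well defined and contained in $U$. For $n\geq0$, we let $C_n$ be the curve with generic point $(f^n(x),t)$.

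Generizations lift along homeomorphisms and along \'etale maps, hence along $F$. Since $F$ is quasi-finite and permutes $O'$, every irreducible curve which meets $O'$ is dominated by another such curve. In this way we extend the sequence to $(C_n)_{n\in\Z}$, as in Proposition \ref{prop closure}. Because $\Omega$ is algebraically closed, we can choose points $y_n\in U(\Omega)$, with $y_0=x$ and $f(y_n)=y_{n-1}$, such that $(y_n,t)$ lies over the generic point of $C_{-n}$.

Suppose that the orbit of $x$ is not dense in $X_\Omega$. Then the points $z(f^n(x))$, $n\geq0$, are zeros of a non-zero polynomial with coefficients in $\Omega$. Taking its norm to $\FF(t)$ and clearing denominators, we may assume that this polynomial is
$$G=\sum_kG_k(Z)\,t^k,\qquad G_k\in\FF[Z_1,\dots,Z_N].$$
Let $\delta$ be the largest degree of the $G_k$. The function $G(z,t)$ on $Y^\circ$ vanishes on $C_n\cap Y^\circ$ for $n\geq0$. By Proposition \ref{prop closure} it does so for all $n\in\Z$, and therefore
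$$\sum_kG_k(z(y_n))\,t^k=0\qquad\text{for all }n\geq0.$$
For $n$ large we have $2^n>\delta$, and Theorem \ref{thm degree} shows that the coefficients $G_k(z(y_n))$ are not all zero. They form a vector of height at most $\delta\,h(y_n)$, so
$$1=h(1,t)\leq\delta\,h(y_n)\leq\delta\,2^{-n}h(x).$$
This is absurd for large $n$. Hence the orbit of $x$ is dense.

It remains to treat a dense open subset $U\subset X_K$ which is not defined over $\FF$. Let $U'$ be an adapted affine open subset of $X$, and let $a\in\FF[U']\otimes_\FF K$ be a non-zero function which vanishes on $U'_K\setminus U$. We may extend $K$-coefficients only within a finitely generated field, so choose a subfield $k_0\subset K$, finitely generated and transcendental over $\FF$, over which $a$ is defined. Choose a valuation of $k_0$ with residue field $\FF$, for instance the one given by a full flag of smooth subvarieties at a closed point of a smooth model, and extend it to $K$. Scale $a$ so that it is integral with non-zero reduction $\bar a\in\FF[U']$. We now perform the construction above inside $U'\setminus\{\bar a=0\}$, and we embed $\Omega$ into $K$ in such a way that the valuation induces the point $o$ of $C$. This is possible: send $t$ to a non-zero element of the maximal ideal, and use that $\mathrm{Aut}(\Omega/\FF(t))$ acts transitively on the extensions of the $t$-adic valuation. Then every $f^n(x)$ reduces to a point of $O$, where $\bar a$ does not vanish. So $a(f^n(x))\neq0$, and the orbit of $x$ is contained in $U$.
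\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}, case (2)]
We shrink $U$ so that it is smooth and affine, $f|_U$ is quasi-finite, and the section of Definition \ref{def expanding} has no zero on the graph of $f|_U$. All these data are defined over a subfield $k_0\subset K$ which is finitely generated over $\FF$. Since $\tau\geq2$, we may assume that $k_0$ has transcendence degree at least two.

We spread the data out over a smooth affine variety $B$ with function field $k_0$. After shrinking $B$, we obtain a closed subscheme $\mathcal X\subset\Pp^M_B$ with geometrically integral fibers of dimension $N$, an open subscheme $\mathcal U=\Spec R$ which is smooth and surjective over $B$, and a quasi-finite $B$-morphism $f\colon\mathcal U\to\mathcal X$. By generic freeness, we may assume that $R$ is a free $\FF[B]$-module.

We may also assume that $f_b$ is $Q$-expanding for every $b\in B(\FF)$. Indeed, the section extends, and it has no zero on the graph of $f|_{\mathcal U}$ once $B$ is small enough. Condition (1) of Definition \ref{def expanding} need only be checked on finitely many generators of the function field. For each of them it is expressed by a polynomial relation and the non-vanishing of its derivative, and both persist on a general fiber.

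Fix $b\in B(\FF)$. The order of vanishing at $b$ is a valuation of $k_0$, whose residue field is the function field of $\Pp^{\dim B-1}_\FF$. Extend it to $K$, and let $\cO$ be the valuation ring and $\kappa$ the residue field. Then $\kappa$ is algebraically closed, and it is transcendental over $\FF$ because $\dim B\geq2$. By case (1), there is a point $\bar x\in\mathcal U_b(\kappa)$ whose orbit is contained in $\mathcal U_b$ and is dense in $\mathcal X_b\otimes\kappa$.

The ring $\cO$ is henselian, since $K$ is algebraically closed, and $\mathcal U$ is smooth over $B$. So $\bar x$ lifts to a point $x\in\mathcal U(\cO)$. An $\cO$-point of $\mathcal X$ lies in $\mathcal U$ as soon as its reduction does. By induction, $f^n(x)$ is defined for all $n$, belongs to $\mathcal U(\cO)$ and reduces to $f_b^n(\bar x)$.

Suppose that a non-zero function in $R\otimes_{\FF[B]}K$ vanishes on the orbit of $x$. As $R$ is free, we can scale this function so that it lies in $R\otimes_{\FF[B]}\cO$ and has non-zero reduction. The reduction is a non-zero function on the variety $\mathcal U_b\otimes\kappa$ which vanishes on the orbit of $\bar x$. This contradicts the choice of $\bar x$, so the orbit of $x$ is dense.
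\end{proof}

\subsection{Consequences for polarized endomorphisms}

\begin{proof}[Proof of Corollary \ref{cor polarized}]
Embed $X$ by a power of $L$. Then $\deg_i(f^n)=q^{ni}H^N$, so $\lambda_i(f)=q^i$, and the hypothesis of Theorem \ref{main thm} reads $\iota(f)<q$. It holds for separable $f$, since then $\iota(f)=1$. If $p\nmid q$, the degree $q^N$ of $f$ is prime to $p$, and $f$ is separable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor density}]
For (1), Corollary \ref{cor polarized} gives a point $x\in X(\overline k)$ with dense orbit. This orbit is contained in $X(k')$, where $k'$ is the field of definition of $x$.

For (2), we identify $\overline k$ with $\FF$ and take $x\in X(\Omega)$ with dense orbit. Points of $X(\FF)$ have finite orbits, so $x$ lies over the generic point of a curve $C\subset X_\FF$. A closed subset of $X_\FF$ which contains all the curves $f^n(C)$ contains the orbit of $x$, and so it is equal to $X_\FF$.
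\end{proof}

\subsection{Final remarks}\label{sec final}
The proof of Theorem \ref{thm degree} needs the sum of the heights $h_i$ to be at most a fixed multiple of $h_0$, and this fails in both of the cases which we have left open. If $f$ is polarized with $\iota(f)\geq q$, the Frobenius twists that make the inverse branches of $f$ \'etale cancel the decay of the height. Alternative (C) of Conjecture \ref{conj GS} does occur in this range, so a proof there has to detect Frobenius quotients. If instead $f$ is defined over $\Omega$ but not over $\FF$, the height inequality of Definition \ref{def adapted} holds only up to an additive constant, and our estimate loses a term which is linear in $n$. Specialization is of no help, since the residue field of a non-trivial valuation of $\Omega$ is $\FF$. For separable polarized endomorphisms, the following is therefore all that remains of Conjecture \ref{conj GS}:

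\begin{question}
Let $f$ be a separable polarized endomorphism over $\overline{\FF_p(t)}$ which does not descend to $\overline{\FF}_p$. Does $f$ have a Zariski dense orbit?
\end{question}

\end{document}
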